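\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{exa}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\C{{\mathbb C}} \def\R{{\mathbb R}} \def\Z{{\mathbb Z}} \def\P{{\mathbb P}}
\def\g{{\mathfrak g}} \def\k{{\mathfrak k}} \def\p{{\mathfrak p}}
\def\a{{\mathfrak a}} \def\h{{\mathfrak h}} \def\t{{\mathfrak t}}
\def\Y{{\mathcal Y}} \def\D{{\mathcal D}} \def\N{{\mathcal N}}
\DeclareMathOperator{\Ad}{Ad} \DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Univalence in arbitrary rank]{On univalence of equivariant Riemann domains over complexified symmetric spaces of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

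\thanks{{\it Mathematics Subject Classification (2020):} 32D26, 32Q28, 53C35, 32M05}
\thanks{{\it Key words:} Riemann domain, symmetric space, crown domain, invariant cone}

\begin{abstract}
Let $G/K$ be an irreducible, non-compact, Riemannian symmetric space of any rank. We show that a holomorphically separable, $G$-equivariant Riemann domain over $G^\C/K^\C$ is univalent, unless $G/K$ is Hermitian of tube type and the Riemann domain is a cyclic covering of its image. We determine all such Riemann domains which are Stein, and we deduce that every invariant domain in $G^\C/K^\C$ has a univalent envelope of holomorphy. For an arbitrary connected Lie group $G$ embedded in $G^\C$, we prove that all holomorphically separable, $G$-equivariant Riemann domains over $G^\C$ are univalent if and only if the Lie algebra of $G$ has no simple quotient of Hermitian type.
\end{abstract}

\maketitle

\section{Introduction}

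Let a connected Lie group $G$ act on the left on $X$, where $X$ is its universal complexification $G^\C$ or a quotient of $G^\C$ by a closed complex subgroup. A {\it $G$-equivariant Riemann domain} over $X$ is a connected complex $G$-manifold $\Sigma$ with an equivariant local biholomorphism
$$q\colon \Sigma\longrightarrow X .$$
It is {\it univalent} when $q$ is injective. The basic examples are the envelopes of holomorphy of invariant domains in a Stein $X$. For them, univalence means that analytic continuation does not lead to multivalued functions.

For $X=G^\C$ the subject goes back to Bochner's tube theorem and to the work of Rothaus on compact groups \cite{Rt}. Univalence of holomorphically separable Riemann domains is known for a class of groups containing all products of a compact group and a simply connected nilpotent group (\cite{CL}, \cite{Ia}, \cite{CIT}). It fails for $SO_0(2,1)$, by an example of Oeljeklaus. For non-compact simple groups of larger dimension the question was left open in \cite[Sect.~8]{GI1}.

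Now let $G$ be non-compact and simple, with symmetric space $G/K$, and let $X=G^\C/K^\C$. When $G/K$ has {\it rank one}, Geatti and Iannuzzi proved univalence for all $G$ with finite center other than the coverings of $SL(2,\R)$, and listed the invariant Stein domains (\cite{GI1}, Thms.~7.6 and 6.1, Rem.~7.8). In higher rank, the available results concern subdomains of certain distinguished Stein domains. These are the crown $\Xi$ (\cite{AG}, \cite{GK}), the domains $\Xi^\pm$ of the Hermitian case (\cite{KO}, \cite{Kr}, \cite{GI2}), and the domains $S^\pm$ of the tube case \cite{Ne}. All of them are recalled in Section 2. It is also known that the crown is maximal among the Kobayashi hyperbolic, invariant Stein domains \cite{FH}.

Our main result removes the assumptions on the rank and on the center (Thm.~\ref{UNIV} and Cor.~\ref{ENV}).

\begin{thm}
Let $G$ be a connected, non-compact, real simple Lie group and let $q\colon\Sigma\to G^\C/K^\C$ be a holomorphically separable, $G$-equivariant Riemann domain. Then either $q$ is injective, or $G/K$ is Hermitian of tube type and $q$ is a cyclic covering of a domain in $S^+$ or $S^-$. The envelope of holomorphy of a $G$-invariant domain in $G^\C/K^\C$ is always univalent.
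\end{thm}

The second alternative occurs for every space of tube type, and Remark \ref{DEGREE} says for which groups $G$. The theorem follows from a classification (Thm.~\ref{CLASS}).

\begin{thm}
Up to the right action of the finite group $N_{G^\C}(K^\C)/K^\C$, a Stein, $G$-equivariant Riemann domain over $G^\C/K^\C$ is the whole space, a subdomain of the crown with convex base, one of the domains $\Xi^\pm$, or a cyclic covering of an invariant Stein domain in $S^\pm$.
\end{thm}

This confirms the picture suggested in the introduction of \cite{GI2} on the basis of the Levi form computations of \cite{Ge}. The same method settles the problem over $G^\C$ (Thm.~\ref{GROUP}).

\begin{thm}
Let $G$ be a connected Lie group embedded in $G^\C$. All holomorphically separable, $G$-equivariant Riemann domains over $G^\C$ are univalent if and only if the Lie algebra of $G$ has no simple quotient of Hermitian type.
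\end{thm}

The proofs do not use the $G$-orbit structure of $G^\C/K^\C$, on which \cite{GI1} relies. To a Stein Riemann domain $Y$ over $G^\C$ we attach the set $C_Y$ of those $Z\in\g$ for which the local flow of $iZ$ on $Y$ exists for all positive times. It is an invariant convex cone. If $G$ is simple and not Hermitian, then either $C_Y=\g$ and $Y=G^\C$, or $C_Y=\{0\}$. In the second case we show that any two points of $G\backslash Y$ are joined by a unique geodesic. This yields univalence, as well as a fixed point theorem which places a translate of the crown around any invariant Stein domain of $G^\C/K^\C$ with trivial cone. In the Hermitian case there is one more possibility: the cone contains a generator of the center of $\k$. Its flow then reduces the problem to the action of $K$ on a vector space.

Several ingredients are classical. Boundary distances over homogeneous spaces were used by Hirschowitz \cite{Hi}. The convexity of invariant plurisubharmonic functions along imaginary directions appears in \cite{Lo} and \cite{Ne}. The link between invariant cones and Hermitian groups is due to Kostant and Vinberg (see \cite{Vi}). The treatment of the radical by successive quotients is in the spirit of \cite{CL} and \cite{CIT}.

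The paper is organized as follows.

In Section 2 we fix the notation and state the known results that we need.

In Section 3 we introduce the cone of a Riemann domain over $G^\C$.

In Section 4 we prove univalence and a fixed point lemma when the cone is trivial.

In Section 5 we determine the invariant Stein domains in $G^\C/K^\C$ with trivial cone.

In Section 6 we deal with the non-trivial cones of the Hermitian case.

In Section 7 we obtain the classification and the univalence theorem over $G^\C/K^\C$.

In Section 8 we prove the theorem over $G^\C$ and give examples.

\section{Preliminaries}

Manifolds are Hausdorff and Riemann domains are connected. Thus a lifting of a path is determined by its initial point, and depends continuously on the path and on that point.

A holomorphically separable, equivariant Riemann domain over a Stein manifold is an invariant open subset of its envelope of holomorphy, which is a Stein, equivariant Riemann domain (\cite{Ro}, see \cite[Sect.~2]{GI1}). A Riemann domain over $\C^n$ is Stein if and only if $-\log$ of its boundary distance is plurisubharmonic. This is also equivalent to the continuity principle, and it implies the plurisubharmonicity of $-\log$ of the directional boundary distances (Oka, see \cite[Ch.~2]{JP}). A Riemann domain which is locally Stein over a Stein manifold is Stein \cite{DG}. Consequently, if one Riemann domain over a Stein manifold is a covering of another, then one is Stein if and only if the other is. Fiber products of Stein manifolds are Stein, being closed in the product.

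\begin{theorem}[\cite{He1}, \cite{Sn}, see {\cite[Sects.~2, 3]{GI1}}]\label{HEINZNER}
Let $K$ be a compact connected Lie group. A Stein, $K$-equivariant Riemann domain $\Sigma$ over a Stein $K^\C$-manifold is an open subset of a Stein, $K^\C$-equivariant Riemann domain $\Sigma^*$, with $K^\C\cdot\Sigma=\Sigma^*$. There is a closed $K^\C$-orbit in $\Sigma^*$, and its isotropy groups are reductive.
\end{theorem}

We write $B_r$ for the open ball of radius $r$ about $0$ in a Hermitian vector space.

\begin{lem}\label{RADIUS}
Let $p\colon Y\to N$ be a Stein Riemann domain and let $\Phi\colon Y\times\C^k\to N$ be holomorphic, with $\Phi(y,0)=p(y)$. Let $r(y)\in(0,\infty]$ be the supremum of the radii $r$ such that $\Phi(y,\cdot)|_{B_r}$ lifts to a map into $Y$ sending $0$ to $y$. Then $1/r$ is plurisubharmonic. If $r=\infty$ on a non-empty open set, then $r\equiv\infty$.
\end{lem}

\begin{proof}
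The manifold $\{(y,\xi,y'):\Phi(y,\xi)=p(y')\}$ is Stein and projects locally biholomorphically to $Y\times\C^k$. The number $r(y)$ is the infimum of the boundary distances of $(y,0,y)$ in the unit directions of $\C^k$, and it is lower semicontinuous in $y$. Applying Oka's theorem over coordinate balls of $Y$, we see that $-\log r$ is plurisubharmonic or identically $-\infty$.
\end{proof}

\medskip\noindent{\bf Symmetric spaces.}
In Sections 4 to 7, the real Lie algebra $\g=\k\oplus\p$ is semisimple and $G^\C$ is simply connected with Lie algebra $\g^\C$. The group $G$ is the fixed point set of the conjugation $\sigma$ of $G^\C$, and is connected. The quotient $X=G^\C/K^\C$, with base point $x_0$, is Stein and simply connected. The center of $G$ acts trivially on it. So every connected Lie group with Lie algebra $\g$ acts on $X$, and no generality is lost by this choice of $G^\C$ (see \cite[Rem.~4.1]{GI1}). The finite group $\N=N_{G^\C}(K^\C)/K^\C$ acts on $X$ on the right, commuting with $G^\C$. Composing a Riemann domain with an element of $\N$, we obtain a {\it translate} of it.

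Let $\a\subset\p$ be maximal abelian, with Weyl group $W$, and put
$$\Omega=\{A\in\a:|\alpha(A)|<\pi/2 \hbox{ for all restricted roots }\alpha\}.$$
For a non-empty, open, convex, $W$-invariant set $\omega\subset\Omega$, put $\Xi(\omega)=G\exp(i\omega)\cdot x_0$. This set is open and equivariantly diffeomorphic to $G\times_K\Ad(K)\omega$, hence contractible \cite{AG}. It is Stein (\cite[Thm.~B]{GK}, together with \cite{Ma}). The {\it crown} is $\Xi=\Xi(\Omega)$.

\medskip\noindent{\bf The Hermitian case.}
A non-compact simple $\g$ is {\it Hermitian} if $\k$ has non-trivial center $\R Z_0$. Normalize $Z_0$, up to sign, so that $\p^\C=\p^+\oplus\p^-$ with $\ad Z_0=\pm i$ on $\p^\pm$. Put $P^\pm=\exp\p^\pm$, $Q=K^\C P^-$, $M=G^\C/Q$ and $o=eQ$. Identify $\p^+$ with the dense open set $P^+\cdot o$. We use the following standard facts (see \cite{Wo}, \cite{FK}), where $r$ is the rank.

\smallskip
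(H1) There are commuting $\mathfrak{sl}_2$-triples $(e_j,f_j,h_j)$, $1\le j\le r$, with $e_j\in\p^+$, $f_j=\sigma e_j\in\p^-$ and $h_j=[e_j,f_j]$. They are permuted by elements of $K$, and they generate subgroups $G_j^\C\cong SL(2,\C)$ with real forms $G_j\cong SU(1,1)$ in $G$. Every element of $\p^+$ (resp.\ $\p^-$) is $K$-conjugate to some $\sum\lambda_je_j$ (resp.\ $\sum\lambda_jf_j$) with $\lambda_j\ge0$. The number $\max\lambda_j$ defines a norm $\|\cdot\|$ on $\p^+$, whose open unit ball is $D=G\cdot o\cong G/K$. The group $\pi_1(G)\cong\Z$ is generated by the loop $\exp(i\theta h_1)$, $0\le\theta\le2\pi$.

\smallskip
(H2) For $1\le k\le r$, the eigenvalues of $\ad(h_1+\dots+h_k)$ lie in $\{0,-1,-2\}$ on $\p^-$ and in $\{0,\pm1\}$ on $\k^\C$. The value $-1$ occurs on $\k^\C$, unless $k=r$ and $G/K$ is of tube type.

\smallskip
(H3) In the tube case $Z_0=\frac i2\sum h_j$. The open $K^\C$-orbit in $\p^-$ is $O=\{\det\ne0\}$, where the polynomial $\det$ satisfies $\det(\sum\lambda_jf_j)=\prod\lambda_j$. The winding number of $\det$ gives an isomorphism $w\colon\pi_1(O)\to\Z$. (Indeed $O$ retracts onto the Shilov boundary, which $\det$ fibers over $S^1$. The fiber is a point, $SU(r)/SO(r)$, $SU(r)$, $SU(2r)/Sp(r)$, $E_6/F_4$ or a sphere of dimension at least two.)

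\smallskip
Let $\rho\colon X\to M$ be the projection and set
$$\Xi^+=\rho^{-1}(D)=G\exp(\p^-)\cdot x_0\cong G\times_K\p^- .$$
This is a contractible Stein domain. In the tube case the element $\exp\frac\pi2\sum(e_j-f_j)$ sends $Z_0$ to $-Z_0$, so it defines an involution $\nu\in\N$. With $\rho'=\rho\circ\nu$, the map $(\rho,\rho')\colon X\to M\times M$ is an equivariant open embedding. A computation in $SL(2,\C)$ gives
\begin{equation}\label{INVERSE}
\rho'\Big(\exp\big(\textstyle\sum\lambda_jf_j\big)\cdot x_0\Big)=\sum\lambda_j^{-1}e_j ,
\end{equation}
a point lying outside $\p^+$ if some $\lambda_j$ vanishes. Set
$$S^+=(\rho,\rho')^{-1}(D\times D)=G\exp\big\{\textstyle\sum\lambda_jf_j:\lambda_j>1\big\}\cdot x_0 .$$
This is a Stein domain contained in $G\times_KO$. Since $G/K$ is contractible, $w$ is also an isomorphism from $\pi_1(G\times_KO)$ onto $\Z$. The domains $\Xi^-$ and $S^-$ are obtained by replacing $Z_0$ with $-Z_0$.

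\section{The cone of a Riemann domain over $G^\C$}

In this section $G$ is any connected Lie group. We only need a complex Lie group $G^\C$ with Lie algebra $\g^\C$ and a homomorphism $G\to G^\C$ inducing the inclusion of $\g$. Let $p\colon Y\to G^\C$ be a Stein, $G$-equivariant Riemann domain.

For $y\in Y$, let $V_y$ be the set of $Z\in\g$ such that the path $\exp(itZ)p(y)$, $0\le t\le1$, has a lifting starting at $y$. Denote the end point of this lifting by $\exp(iZ)\cdot y$. The set $V_y$ is open and star-shaped. The curves $t\mapsto\exp(itZ)\cdot y$ will be called {\it geodesics}.

Fix a Hermitian norm on $\g^\C$ and $r_0>0$ such that $\exp$ embeds $B_{r_0}$. Let $\delta(y)$ be the radius given by Lemma \ref{RADIUS} for $\Phi(y,\xi)=p(y)\exp\xi$, $\xi\in\g^\C$. For $|\xi|<\delta(y)$, write $y\cdot\exp\xi$ for the lifted point. Put
$$u=1/\delta\colon Y\to[0,\infty).$$

\begin{lem}\label{CONVEX}
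The function $u$ is $G$-invariant, convex along geodesics and continuous.
\end{lem}

\begin{proof}
Invariance is clear, and $u$ is plurisubharmonic by Lemma \ref{RADIUS}. The map $s+it\mapsto\exp(sZ)\cdot(\exp(itZ)\cdot y)$ is holomorphic on a strip, since it lifts a holomorphic map. Its composition with $u$ is subharmonic and independent of $s$, hence convex in $t$.

By upper semicontinuity there are $\varepsilon,c>0$ with $u(\exp(iZ)\cdot y)\le c$ for $|Z|\le\varepsilon$. Convexity on lines through $0$ then gives $|u(\exp(iZ)\cdot y)-u(y)|\le c|Z|/\varepsilon$. Since $(g,Z)\mapsto g\exp(iZ)\cdot y$ is a local diffeomorphism at $(e,0)$, the function $u$ is continuous at $y$.
\end{proof}

\begin{lem}\label{LIFT}
Let $\gamma\colon[0,1]\to G^\C$ be a path.

$(i)$ A lifting of $\gamma|_{[0,b)}$ on which $u$ is bounded extends to $[0,b]$.

$(ii)$ Let $\gamma_n$ be paths in $Y$ such that $u\circ\gamma_n\le c$, $\gamma_n(0)\to y$ and $p\circ\gamma_n\to\gamma$ uniformly. Then $\gamma$ has a lifting starting at $y$, and this lifting is the limit of the $\gamma_n$.
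\end{lem}

\begin{proof}
$(i)$ Let $\delta\ge r$ on the lifting, with $r\le r_0$. For $t_0$ close to $b$, the set $\gamma(t_0)\exp B_r$ contains $\gamma([t_0,b])$, and it lifts through the point lying over $\gamma(t_0)$.

$(ii)$ On every compact interval where the lifting of $\gamma$ exists, it is the limit of the $\gamma_n$, so $u\le c$ on it. By $(i)$ it exists on $[0,1]$.
\end{proof}

Define the {\it cone} of $Y$ by
$$C_Y=\{Z\in\g:\ tZ\in V_y\hbox{ for all }t\ge0\hbox{ and all }y\in Y\}.$$

\begin{prop}\label{CONE}
$(i)$ If $Z\in C_Y$, then $u(\exp(iZ)\cdot y)\le u(y)$ for all $y$.

$(ii)$ If for one point $y$ the ray $\exp(itZ)\cdot y$, $t\ge0$, exists and $u$ is bounded on it, then $Z\in C_Y$.

$(iii)$ The set $C_Y$ is a closed, convex, $\Ad(G)$-invariant cone.

$(iv)$ Let $H^\C$ be a closed connected subgroup with Lie algebra $\h^\C$, where $\h\subset C_Y$ is an ideal of $\g$. Then every component of the preimage of an $H^\C$-orbit is a covering of that orbit.
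\end{prop}

\begin{proof}
$(i)$ The map $y\mapsto\exp(iZ)\cdot y$ is a continuous self-map of $Y$ lying over a left translation. It therefore carries a lifting of $p(y)\exp B_r$ to a lifting of $\exp(iZ)p(y)\exp B_r$.

$(ii)$ Let $A$ be the set of points $y$ with the stated property. A bounded convex function on $[0,\infty)$ is non-increasing, so $u\le u(y)$ on the ray from any $y\in A$. Hence $A$ is closed by Lemma \ref{LIFT}. Given $y\in A$, let $r=\min(\delta(y),r_0)$ and choose $\varepsilon\le r$ with $\exp B_\varepsilon\exp B_\varepsilon\subset\exp B_r$. For $\xi\in B_\varepsilon$, the curve $(\exp(itZ)\cdot y)\cdot\exp\xi$ is the ray from $y\cdot\exp\xi$, and $\delta\ge\varepsilon$ on it. So $A$ is open, and $A=Y$.

$(iii)$ Invariance is clear. Closedness follows from $(i)$ and Lemma \ref{LIFT}. If $Z,Z'\in C_Y$, the broken paths describing $(\exp(iZ/n)\exp(iZ'/n))^n\,p(y)$ lift, and $u\le u(y)$ on the liftings. By Trotter's formula they converge uniformly to the path $\exp(it(Z+Z'))p(y)$. Lemma \ref{LIFT} gives $Z+Z'\in V_y$.

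$(iv)$ By $(i)$, the function $u$ is locally constant on such a component, hence constant. By Lemma \ref{LIFT}$(i)$, all paths in the orbit lift.
\end{proof}

\begin{cor}\label{CASES}
If $\g$ is semisimple without Hermitian ideals, then $C_Y$ is an ideal. If $\g$ is simple and $C_Y\ne\g$, then $C_Y$ contains no line. In that case either $C_Y=\{0\}$, or $\g$ is Hermitian and $C_Y$ contains $Z_0$ or $-Z_0$.
\end{cor}

\begin{proof}
The subspace $\h=C_Y\cap(-C_Y)$ is an ideal. If $\g'=\k'\oplus\p'$ is the complementary ideal, then $C_Y=\h+C'$, where the closed cone $C'\subset\g'$ contains no line. Suppose $C'\neq\{0\}$. Averaging a non-zero element of $C'$ over the compact group $\exp\ad\k'$ gives a non-zero element of $C'$ which centralizes $\k'$. Such an element lies in the center of $\k'$.
\end{proof}

\section{Riemann domains with trivial cone}

Let $\g$ be semisimple and $G\subset G^\C$ as in Section 2. Throughout this section $p\colon Y\to G^\C$ is a Stein, $G$-equivariant Riemann domain with $C_Y=\{0\}$. The action of $G$ on $Y$ is free and proper, so $\Y=G\backslash Y$ is a manifold. It maps locally diffeomorphically to $G\backslash G^\C$, and $u$ descends to it. For $y\in Y$ define
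$$E_y\colon V_y\to\Y,\qquad E_y(Z)=G\exp(iZ)\cdot y .$$

\begin{prop}\label{GEODESIC}
For every $y\in Y$ the following facts hold.

$(i)$ The sets $\{Z\in V_y:u(E_y(Z))\le c\}$ are compact. In particular $E_y$ is proper.

$(ii)$ If $Z\in V_y$, then $\ad Z$ has no eigenvalue in $\pi\Z\setminus\{0\}$.

$(iii)$ The map $E_y$ is a diffeomorphism.

\noindent Moreover, $p$ is injective.
\end{prop}

\begin{proof}
$(i)$ If $Z$ lies in such a set, then $u\le\max(c,u(y))$ on the geodesic from $y$ to $\exp(iZ)\cdot y$. By Lemma \ref{LIFT}, the set is closed in $\g$. Suppose it contains a sequence with $|Z_n|\to\infty$ and $Z_n/|Z_n|\to Z$. By the same lemma, the ray $\exp(itZ)\cdot y$ exists and $u$ is bounded on it. Then $Z\in C_Y$ by Proposition \ref{CONE}$(ii)$, a contradiction.

$(ii)$ Suppose $[Z,F]=\lambda F$, with $0\ne F\in\g$ and $\lambda\in\pi\Z\setminus\{0\}$. Put $g_s=\exp sF$ and
$$Z_s=\Ad(g_s)Z=Z-s\lambda F .$$
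Since $e^{2i\lambda}=1$, the element $g_s$ commutes with $\exp(2iZ)$. This says exactly that
$$\exp(iZ_s)\exp(-iZ)=g_s\exp(iZ)g_s^{-1}\exp(-iZ)$$
is fixed by $\sigma$. So the points $\exp(iZ_s)p(y)$ all have the same image in $G\backslash G^\C$. The set of $s\in\R$ with $Z_s\in V_y$ and $E_y(Z_s)=E_y(Z)$ is therefore open. It is closed by $(i)$, so it equals $\R$. As $Z_s$ is unbounded, this contradicts $(i)$.

$(iii)$ We first claim that
\begin{equation}\label{LOOP}
Z\in V_y,\quad\exp(iZ)\in G\quad\Longrightarrow\quad Z=0 .
\end{equation}
Indeed $\exp(iZ)=\sigma(\exp iZ)=\exp(-iZ)$, so $e^{2i\ad Z}=1$. Hence $\ad Z$ is diagonalizable with eigenvalues in $\pi\Z$, and $(ii)$ gives $Z=0$.

Up to isomorphisms, the differential of $E_y$ at $Z$ is $\sin(\ad Z)/\ad Z$, which is invertible by $(ii)$. Thus $E_y$ is a proper local diffeomorphism of connected manifolds, hence a covering. By (\ref{LOOP}), its fiber over $Gy$ is $\{0\}$. This proves $(iii)$.

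Finally, let $p(y')=p(y)$. By $(iii)$ we can write $y'=g\exp(iZ)\cdot y$, and then $g\exp(iZ)=e$. By (\ref{LOOP}) we get $Z=0$ and $g=e$, so $y'=y$.
\end{proof}

From now on we regard $Y$ as a domain in $G^\C$. Any two points of $\Y$ are joined by a unique geodesic segment, so we may speak of {\it convex} subsets of $\Y$. The sublevel sets of $u$ in $\Y$ are compact and convex. Right translations preserving $Y$ map geodesics to geodesics.

\begin{lem}\label{FIXED}
Let $L\subset G^\C$ be a compact subgroup with $YL=Y$. Then every non-empty, compact, convex, $L$-invariant set $\mathcal Q\subset\Y$ contains a fixed point of $L$.
\end{lem}

\begin{proof}
By Zorn's lemma we may assume that $\mathcal Q$ is minimal among such sets. We show that it is a point.

First, every continuous function $f$ on $\mathcal Q$ which is convex along geodesics is constant. Indeed $F(\eta)=\int_Le^{f(\eta l)}dl$ is continuous, convex and $L$-invariant. By minimality, the set where it attains its minimum is all of $\mathcal Q$. If $f(\eta_0)\ne f(\eta_1)$, the strict convexity of the exponential would give $F(\eta)<\frac12(F(\eta_0)+F(\eta_1))$ at the midpoint $\eta$. This is impossible, as $F$ is constant.

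Let $\widetilde{\mathcal Q}\subset Y$ be the preimage of $\mathcal Q$ and put $S=\{h\in G^\C:\widetilde{\mathcal Q}h\subset Y\}$. This is an open set containing $e$. For $h\in S$, the function $Gy\mapsto u(yh)$ is continuous and convex on $\mathcal Q$. Hence $\delta(yh)$ does not depend on $y\in\widetilde{\mathcal Q}$.

Fix $y_0\in\widetilde{\mathcal Q}$. Let $h_n\in S$ converge to a point $h$ with $y_0h\in Y$. Then $\delta(yh_n)=\delta(y_0h_n)$ is bounded away from $0$, so $yh=yh_n(h_n^{-1}h)\in Y$ for all $y\in\widetilde{\mathcal Q}$. Thus $S$ is open and closed in the connected set $y_0^{-1}Y$, and
$$y_0S=Y\qquad\hbox{for every }y_0\in\widetilde{\mathcal Q}.$$
Now let $\exp(itZ)y_0$, $0\le t\le1$, be a geodesic in $\widetilde{\mathcal Q}$. Then $\exp(itZ)Y=\exp(itZ)y_0S=Y$ for $0\le t\le1$, hence for all $t$. So $Z\in C_Y=\{0\}$, and $\mathcal Q$ is a point.
\end{proof}

\section{$G$-invariant Stein domains in $G^\C/K^\C$ with trivial cone}

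Let $\g$ be simple and non-compact, and let $q\colon\Sigma\to X$ be a Stein, $G$-equivariant Riemann domain. Its pull-back
$$Y=\{(s,g)\in\Sigma\times G^\C:q(s)=g\cdot x_0\},\qquad p(s,g)=g,$$
is a Stein, $G$-equivariant Riemann domain over $G^\C$. The group $K^\C$ acts on it on the right, with quotient $\Sigma$. We choose the norm on $\g^\C$ to be $\Ad(K)$-invariant, so that $u$ is right $K$-invariant.

Put $C_\Sigma=C_Y$. Then $Z\in C_\Sigma$ if and only if the ray $\exp(itZ)\cdot q(s)$, $t\geq 0$, lifts from every $s\in\Sigma$. In particular, all translates of $\Sigma$ have the same cone. If $C_\Sigma=\g$, then $Y=G^\C$ by Proposition \ref{CONE}$(iv)$, and so $\Sigma=X$.

\begin{prop}\label{CROWN}
If $C_\Sigma=\{0\}$, then $q$ is injective and $\Sigma$ is a translate of some $\Xi(\omega)$. In particular it contains a fixed point of $K$.
\end{prop}

\begin{proof}
By Proposition \ref{GEODESIC}, the map $p$ is injective, and so is $q$. Apply Lemma \ref{FIXED} to $K$ and a sublevel set of $u$. We obtain $y_0\in Y$ with $y_0Ky_0^{-1}\subset G$. This is a maximal compact subgroup of $G$. After multiplying $y_0$ on the left by an element of $G$, we may assume that $y_0$ normalizes $K$, and hence $K^\C$. Passing to a translate, we may therefore assume that $e\in Y$. Then $V_e$ is $\Ad(K)$-invariant. Put $\omega=V_e\cap\a$, so that $V_e\cap\p=\Ad(K)\omega$.

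\smallskip
{\it Step 1. The set $\omega$ is convex and contained in $\Omega$.}
Fix $A\in\omega$ and put $y=\exp iA$. The set of $A'\in\omega$ with $A'-A\in V_y$ is open and contains $A$. It is closed in $\omega$ by Proposition \ref{GEODESIC}$(i)$. As $\omega$ is star-shaped, this set is all of $\omega$. Hence $\exp i(A+t(A'-A))\in Y$ for all $A,A'\in\omega$ and $t\in[0,1]$. Applying this to $sA$ and $sA'$, for $s\in[0,1]$, we see that $\omega$ is convex.

If $\omega\not\subset\Omega$, there are $A\in\omega$ and a restricted root $\alpha$ with $\alpha(A)=-\pi/2$. Let $A'\in\omega$ be the reflection of $A$ in $\ker\alpha$. Then $A'-A\in V_y$ and $\alpha(A'-A)=\pi$, contradicting Proposition \ref{GEODESIC}$(ii)$.

\smallskip
{\it Step 2. The closed $K$-invariant set $\mathcal P=E_e(V_e\cap\p)$ is convex.}
Let $U$ be the compact real form of $G^\C$ with Lie algebra $\k+i\p$. The submanifold $G\backslash GU\cong K\backslash U$ of $G\backslash G^\C$ has the same dimension as $\p$. For $y\in Y\cap U$, the set $E_y(V_y\cap\p)$ is a closed connected submanifold of $\Y$ of that dimension, contained in $G\backslash GU$. So it is the connected component of $Gy$ in $\Y\cap(G\backslash GU)$. Every point of $\mathcal P$ has the form $Gy$ with $y\in Y\cap U$, and then $\mathcal P=E_y(V_y\cap\p)$. This proves the claim.

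\smallskip
{\it Step 3. One has $\Y=\mathcal PK^\C$.}
The set $\mathcal PK^\C$ corresponds to $\Xi(\omega)$, so it is open by Step 1. We show that it is closed in $\Y$. Let $T\subset K$ be a maximal torus with Lie algebra $\t$, so that $K^\C=K\exp(i\t)K$. Suppose that
$$\eta_n\exp(iT_n)k_n\to\eta\in\Y,\qquad\eta_n\in\mathcal P,\quad T_n\in\t,\quad k_n\in K .$$
Then $u(\eta_n\exp iT_n)\le c$ for some $c$. The set
$$\mathcal Q_n=\{\zeta\in\mathcal P:u(\zeta\exp iT_n)\le c\}$$
is non-empty, compact, convex and $T$-invariant. By Lemma \ref{FIXED} it contains a $T$-fixed point $E_e(A_n)$, with $A_n\in V_e\cap\p$. Since $E_e$ is injective, $A_n$ is fixed by $\Ad(T)$. Hence
$$\exp(it(A_n+T_n))=\exp(itA_n)\exp(itT_n)\in Y\qquad(0\le t\le1).$$
Thus $A_n+T_n\in V_e$ and $u(E_e(A_n+T_n))\le c$. By Proposition \ref{GEODESIC}$(i)$ the sequence $A_n+T_n$ is bounded, and so is its $\k$-component $T_n$. Along a subsequence, $\exp(iT_n)k_n$ converges to some $k\in K^\C$. Then $\eta_n\to\eta k^{-1}$, and this point lies in $\mathcal P$. So $\eta\in\mathcal PK^\C$.

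Since $\Y$ is connected, $\Y=\mathcal PK^\C$, which means that $\Sigma=\Xi(\omega)$.
\end{proof}

\section{Riemann domains over $G^\C/K^\C$ in the Hermitian case}

In this section $\g$ is Hermitian and $q\colon\Sigma\to X$ is a Stein, $G$-equivariant Riemann domain with pull-back $Y$. Put $a_t=\exp(itZ_0)\in K^\C$. Then $\Ad(a_t)=e^{\mp t}$ on $\p^\pm$. We identify the fiber $\rho^{-1}(o)=P^-\cdot x_0$ with $\p^-$.

\begin{lem}\label{FIBER}
Let $\Sigma_o$ be a Stein, $K$-equivariant Riemann domain over $\p^-$ whose image does not contain $0$. Then $G/K$ is of tube type, and $\Sigma_o$ is the full preimage of a $K$-invariant domain of $O$ in a connected covering of $O$.
\end{lem}

\begin{proof}
Consider $\Sigma_o^*$ and a closed orbit in it, as in Theorem \ref{HEINZNER}. The image of $\Sigma_o^*$ does not contain $0$. So by (H1) the closed orbit has a point over $f=f_1+\dots+f_k$, for some $k\ge1$. This point has the same isotropy algebra $\k^\C_f$ as $f$.

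Let $\k^\C(m)$ be the eigenspaces of $\ad(h_1+\dots+h_k)$ in $\k^\C$. By (H2), $\ad f$ annihilates $\k^\C(-1)$. By the theory of $\mathfrak{sl}_2$, it is injective on $\k^\C(1)$. Hence $\k^\C_f=(\k^\C_f\cap\k^\C(0))\oplus\k^\C(-1)$, and $\k^\C(-1)$ is an ideal of $\k^\C_f$ consisting of nilpotent elements. As the isotropy group is reductive, $\k^\C(-1)=\{0\}$. By (H2), $k=r$ and $G/K$ is of tube type.

The closed orbit is therefore open. So it equals $\Sigma_o^*$, which is then a covering of $O$. The $K$-orbit of a point $\sum\lambda_jf_j\in O$ contains the loop
\begin{equation}\label{GENERATOR}
\theta\mapsto e^{i\theta}\lambda_1f_1+\lambda_2f_2+\dots+\lambda_rf_r,\qquad0\le\theta\le2\pi,
\end{equation}
which generates $\pi_1(O)$ by (H3). The preimage of this orbit in $\Sigma_o^*$ is thus connected, hence a single $K$-orbit. Since $\Sigma_o$ is $K$-invariant, it is a full preimage.
\end{proof}

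\begin{lem}\label{XIPLUS}
If $Z_0\in C_\Sigma$ and $x_0\in q(\Sigma)$, then $\Sigma=\Xi^+$ or $\Sigma=X$.
\end{lem}

\begin{proof}
Choose $y\in Y$ over $e$. For $t\ge0$, the self-map $y'\mapsto(a_t\cdot y')a_t^{-1}$ of $Y$ lies over conjugation by $a_t$. It fixes $y$, by continuity in $t$. It carries a lifting of $\exp(B_\varepsilon\cap\p^-)$ through $y$ to a lifting of $\exp(e^tB_\varepsilon\cap\p^-)$. So all of $P^-$ lifts through $y$.

It follows that $p(y')P^-$ lifts through every point $y'=g(y\cdot\exp\xi)k$, with $g\in G$, $\xi\in\p^-$ and $k\in K^\C$. These points fill an open set, because $\g+\p^-+\k^\C=\g^\C$. By Lemma \ref{RADIUS}, the same holds for every $y'\in Y$. Hence the right action of $K^\C$ on $Y$ extends to $Q$. The quotient $R=Y/Q$ is a $G$-equivariant Riemann domain over $M$, and $Y=R\times_MG^\C$.

The $G$-orbit $\widetilde D\subset R$ of the class of $y$ is a covering of $D$, so it is a section over $D$. If $R=\widetilde D$, then $\Sigma=\Xi^+$.

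Otherwise let $J\subset\partial D$ be the set of points over which $\widetilde D$ has a boundary point. It is non-empty and $G$-invariant. A small ball centered at a point of $J$ lifts through the corresponding boundary point. Its intersection with the convex set $D$ is connected, so this lifting extends the section $\widetilde D$. In particular $J$ is open in $\partial D$. By (H1), $J$ then contains a point $e_1+\sum_{j>1}\lambda_je_j$ with $0\le\lambda_j<1$. Applying $G_2\cdots G_r$, we get $e_1\in J$.

Consider the projective line $\ell=G_1^\C\cdot o$ and the disc $\Delta=G_1\cdot o=\ell\cap D$. Since $\partial\Delta=G_1\cdot e_1\subset J$, the section over $\Delta$ extends to a larger disc in $\ell$. Take a point of the extended section lying over $\ell\setminus\overline\Delta$. Its $G_1$-orbit is a covering of the disc $\ell\setminus\overline\Delta$, hence a section over it. The two sections agree on the annulus where both are defined. Therefore $\ell$ lifts to $R$.

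Consequently the periodic curve $\exp(it(e_1+f_1))$ in $G_1^\C$ lifts to a periodic geodesic in $Y$. By Proposition \ref{CONE}$(ii)$, the cone $C_\Sigma$ contains $\pm(e_1+f_1)$. By Corollary \ref{CASES}, $C_\Sigma=\g$, and so $\Sigma=X$.
\end{proof}

\begin{prop}\label{HERMITIAN}
Assume that $Z_0\in C_\Sigma$. Then either $\Sigma=X$, or $\Sigma$ is a translate of $\Xi^+$, or $G/K$ is of tube type and $q(\Sigma)\subset S^+$.
\end{prop}

\begin{proof}
By Lemma \ref{XIPLUS}, we may assume that no translate of $q(\Sigma)$ contains $x_0$. The open set $q(\Sigma)$ meets $\rho^{-1}(\p^+)$. It is stable under $a_t$ for $t\ge0$, so it meets $\Xi^+$. By $G$-invariance it meets the fiber $\p^-$. Applying Lemma \ref{FIBER} to the components of $q^{-1}(\p^-)$, we find that $G/K$ is of tube type and
\begin{equation}\label{INO}
q(\Sigma)\cap\p^-\subset O .
\end{equation}

\smallskip
{\it Claim. If $x\in q(\Sigma)$ and $\rho(x)\in D$, then $\rho'(x)\in\overline D$.}

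We may assume that $x=\exp(\sum\lambda_jf_j)\cdot x_0$, where all $\lambda_j>0$ by (\ref{INO}). By (\ref{INVERSE}), we must show that $\lambda_j\ge1$ for all $j$. Suppose, say, that $\lambda_1<1$, and put $x'=\exp(\sum_{j>1}\lambda_jf_j)\cdot x_0$.

The orbit map of $x'$ gives a $G_1^\C$-equivariant map to $X$ from the complexified symmetric space $X_1=\P^1\times\P^1\setminus\{\hbox{diagonal}\}$ of $G_1$. It sends $(0,\infty)$ to $x'$ and $(0,1/\lambda_1)$ to $x$. Both points lie in the $G_1$-invariant Stein domain $\Xi_1=\{(z,z'):|z|<1<|z'|\}$. Let $\Sigma_1$ be a component of the non-empty fiber product $\Sigma\times_X\Xi_1$. It is a Stein, $G_1$-equivariant Riemann domain over $X_1$, with image in $\Xi_1$.

Each of the two flows $(z,z')\mapsto(e^{\pm t}z,e^{\pm t}z')$ takes a generic point out of $\Xi_1$. So $\Sigma_1$ has trivial cone, by Corollary \ref{CASES}. By Proposition \ref{CROWN}, its image contains a fixed point of the rotation group, and the only one in $\Xi_1$ is $(0,\infty)$. Hence $x'\in q(\Sigma)$. This contradicts (\ref{INO}) and proves the claim.

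\smallskip
The claim applies to the translate $\nu\circ q$ as well, so it remains true with $\rho$ and $\rho'$ exchanged. Regard $q(\Sigma)$ as an open subset of $M\times M$. Its points $(z,z')\in\p^+\times\p^+$ with $\|z\|\ne\|z'\|$ are dense in it. Suppose that one of these two norms exceeds $1$. Then for a suitable $t\ge0$ the point $(e^{-t}z,e^{-t}z')\in q(\Sigma)$ has one entry in $D$ and the other outside $\overline D$. This is excluded by the claim. Hence $q(\Sigma)\subset\overline D\times\overline D$. Being open, $q(\Sigma)$ lies in $D\times D$, that is, in $S^+$.
\end{proof}

\section{Univalence over $G^\C/K^\C$}

We first describe the Riemann domains over $S^+$. The case of $S^-$ is the same.

\begin{lem}\label{COVER}
Let $G/K$ be Hermitian of tube type.

$(i)$ A Stein, $G$-equivariant Riemann domain $\Sigma$ with image in $S^+$ is a covering of its image, and the image is Stein.

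$(ii)$ If $\D\subset S^+$ is a $G$-invariant Stein domain, then $w\colon\pi_1(\D)\to\Z$ is an isomorphism, and every $G$-orbit in $\D$ carries a generator of $\pi_1(\D)$.
\end{lem}

\begin{proof}
$(i)$ The equivariant map $\rho\circ q\colon\Sigma\to G/K$ gives $\Sigma=G\times_K\Sigma_o$, where $\Sigma_o=q^{-1}(\p^-)$. Since $G/K$ is contractible, $\Sigma_o$ is connected. By Lemma \ref{FIBER}, $\Sigma$ is the full preimage of $q(\Sigma)$ in a covering of $G\times_KO$. The image is Stein because it is covered by a Stein manifold.

$(ii)$ By (\ref{GENERATOR}), every orbit carries a loop with $w=1$. It remains to show that $w$ is injective. Let $\Pi\subset\pi_1(\D)$ be the image of $\pi_1(G)$ under an orbit map. The covering of $\D$ with fundamental group $\Pi$ is Stein, and the action of $G$ lifts to it. By the proof of $(i)$, it is induced by a covering of $G\times_KO$. Hence $\ker w\subset\Pi$. On the other hand, the generator $\exp(i\theta h_1)$ of $\pi_1(G)$ multiplies $f_1$ by $e^{-2i\theta}$, so it has $w=-2$. Thus $w$ is injective on $\Pi$, and $\ker w$ is trivial.
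\end{proof}

We now allow any connected Lie group $G'$ with Lie algebra $\g$, with no condition on its center. In the tube case, define $d(G')\ge0$ by requiring that $w$ map the image of $\pi_1(G')$ under an orbit map onto $d(G')\Z$. We agree that $\infty$ divides $0$ and no other integer.

\begin{theorem}\label{CLASS}
Let $G'$ be a connected, non-compact, real simple Lie group. Up to translates, the Stein, $G'$-equivariant Riemann domains over $X=G^\C/K^\C$ are exactly the following.
\begin{itemize}
\item[$(a)$] The space $X$.
\item[$(b)$] The domains $\Xi(\omega)$, with $\omega\subset\Omega$ non-empty, open, convex and $W$-invariant.
\item[$(c)$] In the Hermitian case, the domains $\Xi^+$ and $\Xi^-$.
\item[$(d)$] In the tube case, the $m$-sheeted cyclic coverings of the invariant Stein domains contained in $S^+$ or $S^-$, where $1\le m\le\infty$ and $m$ divides $d(G')$.
\end{itemize}
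\end{theorem}

\begin{proof}
All these Riemann domains are Stein, by Section 2. By Lemma \ref{COVER}$(ii)$, an invariant Stein domain in $S^\pm$ has exactly one connected $m$-sheeted covering, and this covering is cyclic. The action of $G'$ lifts to it if and only if $d(G')\Z$ lies in the corresponding subgroup of $\Z$, that is, if and only if $m$ divides $d(G')$.

Conversely, let $q\colon\Sigma\to X$ be a Stein, $G'$-equivariant Riemann domain. If $G'=G$, the result follows from Corollary \ref{CASES}, Propositions \ref{CROWN} and \ref{HERMITIAN} (the latter applied to $Z_0$ or $-Z_0$), and Lemma \ref{COVER}.

In general, let the universal covering group $\widetilde G$ act on $\Sigma$, and let $\Lambda$ be the kernel of $\widetilde G\to G$. Then $\Lambda$ acts on $\Sigma$ preserving $q$. Two sections of $q$ over a connected open set are either equal or disjoint, and an element of $\Lambda$ with a fixed point acts trivially. It follows that $\Sigma/\Lambda$ is Hausdorff and that $\Sigma\to\Sigma/\Lambda$ is a covering. So $\Sigma/\Lambda$ is a Stein, $G$-equivariant Riemann domain, and it appears in the list. In cases $(a)$, $(b)$ and $(c)$ it is simply connected, and $\Sigma=\Sigma/\Lambda$. In case $(d)$, $\Sigma$ is again a covering of an invariant Stein domain in $S^\pm$.
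\end{proof}

The invariant Stein subdomains of $S^\pm$ which appear in $(d)$ were described by Neeb in terms of convex sets (\cite{Ne}, see also \cite{GI2}). We can now prove the main result.

\begin{theorem}\label{UNIV}
Let $G'$ be a connected, non-compact, real simple Lie group and let $q\colon\Sigma\to X$ be a holomorphically separable, $G'$-equivariant Riemann domain. Then $q$ is injective, unless $G/K$ is Hermitian of tube type and $q$ is an $m$-sheeted cyclic covering of a domain in $S^+$ or $S^-$, with $m>1$ dividing $d(G')$.
\end{theorem}

\begin{proof}
Embed $\Sigma$ in its envelope of holomorphy $\widehat\Sigma$ and apply Theorem \ref{CLASS}. Note that a translate of $S^\pm$ by $\N$ is again $S^+$ or $S^-$: an element of $\N$ sends $Z_0$ to $\pm Z_0$, so it turns $\rho$ into one of the two equivariant projections $\rho,\rho'$, and in fact $S^\pm$ is preserved. If $\widehat\Sigma$ is univalent, so is $\Sigma$. Otherwise $\widehat\Sigma$ is as in $(d)$, with $m>1$. By Lemma \ref{COVER}$(ii)$, the preimage in $\widehat\Sigma$ of each orbit is connected, hence a single orbit. So $\Sigma$ is the full preimage of $q(\Sigma)$, and $q$ is an $m$-sheeted cyclic covering of $q(\Sigma)$.
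\end{proof}

\begin{cor}\label{ENV}
The envelope of holomorphy of every $G$-invariant domain in $X$ is univalent.
\end{cor}

\begin{proof}
The preceding proof shows that $\widehat\Sigma$ is univalent whenever $\Sigma$ is.
\end{proof}

\begin{remark}\label{DEGREE}
In the tube case, non-univalent examples exist if and only if $d(G')\ne1$. The proof of Lemma \ref{COVER} shows that $d(G)=2$. Hence an $n$-fold covering of $G$ has $d=2n$, and $d(\widetilde G)=0$. For $G=SL(2,\R)$ one recovers \cite[Ex.~7.7]{GI1}.

Let $\varpi$ be the fundamental weight attached to the non-compact simple root. Then $K^\C$ acts on $\det$ through the weight $\pm2\varpi$. So for a central subgroup $\Gamma\subset G$, one has $d(G/\Gamma)=2$ if $\varpi$ is trivial on $\Gamma$, and $d(G/\Gamma)=1$ otherwise. For instance $d(SO_0(2,1))=1$, while $d(SO_0(2,3))=2$. Thus in higher rank univalence may fail even for an adjoint group.
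\end{remark}

The univalence theorem extends to reducible spaces with no factor of tube type. We do not classify the Riemann domains over reducible spaces.

\begin{cor}\label{PRODUCT}
Let $G'$ be connected and semisimple, with no compact factors and no Hermitian factors of tube type. Then every holomorphically separable, $G'$-equivariant Riemann domain $q\colon\Sigma\to X$ is univalent.
\end{cor}

\begin{proof}
We may assume that $\Sigma$ is Stein and that $G'$ is simply connected. We argue by induction on the number of factors. Write $X=X_1\times X_2$, where $X_1$ corresponds to a simple ideal $\g_1=\k_1\oplus\p_1$. Call {\it leaves} the components of the sets $q^{-1}(X_1\times\{x\})$. By Theorem \ref{CLASS}, each leaf is mapped injectively onto $X_1$, or onto a translate of a domain of type $(b)$ or $(c)$.

Suppose that one leaf is all of $X_1$. Then the pull-back $Y$ of $\Sigma$ to $G^\C$ contains a periodic geodesic with direction in $\p_1$. By Proposition \ref{CONE}, $\g_1\subset C_Y$ and every leaf is all of $X_1$. In this case let $F$ consist of the base point of $X_1$. Otherwise let $F\subset X_1$ be the finite set of fixed points of $K_1$. The bundle descriptions in Section 2 show that a domain of type $(b)$ or $(c)$ contains exactly one such point.

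In both cases, the leaf through $s\in\Sigma$ contains exactly one point $\tau(s)$ lying over $F\times X_2$. A path from $s$ to $\tau(s)$ in a leaf can be moved to nearby leaves, so $\tau$ is continuous. Therefore $\tau(\Sigma)=q^{-1}(F\times X_2)$ is connected. It is a Stein, equivariant Riemann domain over $X_2$, and is univalent by induction. If $q(s)=q(s')$, then $\tau(s)=\tau(s')$. So $s$ and $s'$ lie in the same leaf, and $s=s'$.
\end{proof}

\section{Univalence over $G^\C$}

In this section $G$ is an arbitrary connected Lie group embedded in its universal complexification $G^\C$, which is Stein by \cite{He2}. We use Kiselman's minimum principle \cite{Ki}. It concerns a Stein domain in $\C^m\times\C^k$ which has connected fibers over $\C^m$ and is invariant under the real translations of $\C^k$. It states that the fiberwise infimum of an invariant plurisubharmonic function on such a domain is plurisubharmonic or identically $-\infty$.

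\begin{lem}\label{RADICAL}
Assume that $G^\C$ is simply connected. Let $\h$ be an abelian ideal of $\g$, and put $H=\exp\h$ and $H^\C=\exp\h^\C$. Let $p\colon Y\to G^\C$ be a Stein, $G$-equivariant Riemann domain, and call leaves the components of the preimages of the $H^\C$-orbits. Then $p$ is injective on every leaf, and the space $Y_1$ of leaves is a Stein, $G/H$-equivariant Riemann domain over $G^\C/H^\C$.
\end{lem}

\begin{proof}
The normal subgroup $H^\C$ is closed and isomorphic to $\C^k$. Suppose that
$$y_n'=g_n\exp(iZ_n)\cdot y_n,\qquad g_n\in H,\quad Z_n\in V_{y_n}\cap\h,$$
with $y_n\to y$ and $y'_n\to y'$. Projecting to $G^\C$, we see that $g_n\to g$ and $Z_n\to Z$. By Lemmas \ref{CONVEX} and \ref{LIFT}, $Z\in V_y$ and $y'=g\exp(iZ)\cdot y$.

Taking $y_n=y$, we find that the set $H\exp(i(V_y\cap\h))\cdot y$ is closed in the leaf of $y$. It is also open there, so it is the whole leaf, and $p$ is injective on it. The general case then shows that the equivalence relation defined by the leaves is closed. Since this relation is open, $Y_1$ is Hausdorff. Local sections of $G^\C\to G^\C/H^\C$ make it an equivariant Riemann domain.

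It remains to show that $Y_1$ is locally Stein over the Stein group $G^\C/H^\C$. Restrict $Y$ and $Y_1$ to a coordinate ball $B\subset\C^m$ over which $G^\C$ is the product $B\times\C^k$. Let $d$ and $d_1$ be their Euclidean boundary distances. The function $-\log d$ is plurisubharmonic, $H$-invariant and bounded below. Over a coordinate ball of $Y_1$, the manifold $Y$ is a Stein domain to which Kiselman's principle applies. So the infimum $\psi$ of $-\log d$ along the leaves is plurisubharmonic on $Y_1|_B$. A ball which lifts to $Y$ projects to a ball which lifts to $Y_1$, so $\psi\ge-\log d_1$. By the maximum principle for $\psi$, the distance $d_1$ is bounded below on any family of analytic discs whose boundaries stay in a compact set. Thus $Y_1|_B$ satisfies the continuity principle, and is Stein.
\end{proof}

\begin{theorem}\label{GROUP}
Let $G$ be a connected Lie group embedded in $G^\C$. The following conditions are equivalent.

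$(i)$ Every holomorphically separable, $G$-equivariant Riemann domain over $G^\C$ is univalent.

$(ii)$ The Lie algebra $\g$ has no simple quotient of Hermitian type.
\end{theorem}

\begin{proof}
Example \ref{EXAMPLE} below shows that $(i)$ implies $(ii)$. Assume $(ii)$, and let $p\colon Y\to G^\C$ be a Riemann domain as in $(i)$. We may assume that $Y$ is Stein.

Write $G^\C=\widehat G^\C/\Gamma$ and $G=\widehat G/\Gamma$, where $\widehat G^\C$ is simply connected, $\widehat G$ is its connected subgroup with Lie algebra $\g$, and $\Gamma\subset\widehat G$ is discrete and central (see \cite{Ho}). The pull-back of $Y$ to $\widehat G^\C$ is Stein and $\widehat G$-equivariant. It is connected, since its deck group $\Gamma$ acts through the connected group $\widehat G$. If it is univalent, so is $Y$. Hence we may assume that $G^\C$ is simply connected.

We argue by induction on $\dim\g$. If $\g$ has a non-zero abelian ideal $\h$, then $G^\C/H^\C$ is simply connected and $\g/\h$ satisfies $(ii)$. So the Riemann domain $Y_1$ of Lemma \ref{RADICAL} is univalent. As $p$ is injective on leaves, $Y$ is univalent.

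Otherwise $\g$ is semisimple, and $C_Y$ is an ideal $\h$ by Corollary \ref{CASES}. Write $\g=\h\oplus\g'$ and $G^\C=H^\C\times G'^\C$. By Proposition \ref{CONE}$(iv)$, $Y=H^\C\times Y'$, where $Y'=p^{-1}(G'^\C)$ is a Stein, equivariant Riemann domain over $G'^\C$. Its cone is $C_Y\cap\g'=\{0\}$. By Proposition \ref{GEODESIC}, $Y'$ is univalent, and hence so is $Y$.
\end{proof}

The next example, like that of Oeljeklaus \cite[Ex.~8.3]{GI1}, is a covering of an invariant Stein domain. It applies in particular to $SU(n,1)$ for every $n$.

\begin{exa}\label{EXAMPLE}
Let $\g$ have a Hermitian simple quotient, with associated spaces $D\subset\p^+\subset M$. Then $G^\C$ acts on $M$, and $G$ preserves $\overline D$. Fix a non-zero linear form $\varphi$ on $\p^+$, and put
$$R=\{z\in\p^+:\varphi(z)\ne0\},\qquad Y_0=\{g\in G^\C:g^{-1}\overline D\subset R\}.$$
The set $Y_0$ is open and left $G$-invariant. It is non-empty, since $\overline D$ can be translated into $R$. It is the intersection of the Stein open sets $\{g:g^{-1}z\in R\}$, for $z\in\overline D$, so it is Stein.

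Consider the pairs $(g,\lambda)$, where $g\in Y_0$ and $\lambda$ is a continuous branch of $z\mapsto\log\varphi(g^{-1}z)$ on $\overline D$. They form a covering of $Y_0$, on which $G$ acts by $h\cdot(g,\lambda)=(hg,\lambda\circ h^{-1})$. Any component $Y$ of this covering is a Stein, $G$-equivariant Riemann domain over $G^\C$.

Lift $Z_0$ to a simple ideal of a Levi subalgebra of $\g$. The one-parameter group $\exp\theta Z_0$ is periodic in $G^\C$, because complex semisimple groups have finite center. For $(g,\lambda)\in Y$, the curve $(g\exp(-\theta Z_0),\lambda+i\theta)$, $\theta\in\R$, lies in $Y$. It is injective, while its projection is periodic. So $Y$ is not univalent.
\end{exa}

\begin{cor}
Let $G$ be a connected Lie group embedded in $G^\C$.

$(i)$ Assume that $\g$ has no simple quotient of Hermitian type, and let $L\subset G^\C$ be a closed, connected, complex subgroup. Then every holomorphically separable, $G$-equivariant Riemann domain over $G^\C/L$ is univalent.

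$(ii)$ Assume that $G$ is simple and non-compact, and that $G/K$ is not Hermitian of tube type. Then every holomorphically separable, $G\times K$-equivariant Riemann domain over $G^\C$ is univalent.
\end{cor}

\begin{proof}
$(i)$ The pull-back to $G^\C$ is connected and holomorphically separable, so Theorem \ref{GROUP} applies to it.

$(ii)$ We may assume that the Riemann domain is Stein. By \cite[Cor.~3.3]{GI1}, it is univalent if the induced Stein Riemann domain over $G^\C/K^\C$ is univalent. This is the case by Theorem \ref{UNIV}.
\end{proof}

\begin{remark}
The assumption that $G$ is embedded in $G^\C$ cannot be dropped from Theorem \ref{GROUP}. If $G$ is simple and non-compact, the preimage of the crown in $G^\C$ is an invariant Stein domain which retracts onto the image of $G$. If $G\to G^\C$ is not injective, the covering of this domain corresponding to $G$ is Stein, $G$-equivariant and not univalent.
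\end{remark}

\end{document}
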